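# Two-Sided Bounds for the Spin-Wave Energy of the XXZ Antiferromagnet down to the XY Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-mode spin-wave energy $\varepsilon(k)$ of the spin-$S$ XXZ antiferromagnet with anisotropy $0\le\Delta\le1$. The known linear lower bound is proportional to $\sqrt\Delta$ and says nothing about the XY model. For $d\ge3$ and every $S$ we prove a linear lower bound that stays positive at $\Delta=0$. It follows from a new upper bound on the out-of-plane susceptibility, which for hard-core bosons is the compressibility. For $d=2$ the energy bound holds up to the square root of a logarithm. We also prove that $\varepsilon(k)$ tends to the spin-wave dispersion as $S\to\infty$, for every $\Delta$. For $d\ge3$ this convergence is uniform down to $k=0$, and the whole spectral weight concentrates on that dispersion.

---

Reflection positivity gives Néel order in the ground states of a large class of quantum antiferromagnets.$^{1-3)}$ The spin-1/2 square-lattice Heisenberg model has recently been added to this class.$^{4)}$ Much less has been proved about the excitations above these states, for which spin-wave theory predicts a linear dispersion.$^{5,6)}$

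Momoi$^{7)}$ bounded the energy of the Bijl–Feynman state from both sides. For the Heisenberg model he showed that the two bounds meet at the spin-wave value as $S\to\infty$, and he left the anisotropic case open. Stringari$^{8)}$ obtained a better upper bound for the lowest excitation. Koma$^{9)}$ constructed wave packets with linear energy above an infinite-volume ground state of the Heisenberg model.

The lower bounds in these works rest on infrared bounds for a susceptibility. For the out-of-plane spin component, the infrared bound is produced by the Ising part of the interaction. It is therefore not sharp for $\Delta<1$, and it is absent in the XY model. There, order is known to bound the susceptibility from below,$^{8,10)}$ but we know of no upper bound. In this letter we supply one.

Let $\Lambda$ be the periodic hypercubic lattice of even side $L\ge4$ in $d\ge2$ dimensions, with $N=L^d$ sites. We take
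$$
\mathcal H_\Lambda(B)=J\sum_{\langle i,j\rangle}(S^x_iS^x_j+S^y_iS^y_j+\Delta S^z_iS^z_j)-B\sum_i(-1)^iS^x_i ,
$$
with $J,B>0$ and $0\le\Delta\le1$. Rotating one sublattice by $\pi$ about the $z$ axis leaves $S^z_i$ unchanged and gives
$$
H=-J\sum_{\langle i,j\rangle}(S^x_iS^x_j+S^y_iS^y_j-\Delta S^z_iS^z_j)-B\sum_iS^x_i . \tag{1}
$$
We work in this frame. By the Perron–Frobenius theorem in the $S^z$ basis, the ground state $\Phi$ is unique and positive. It shares the symmetries of $H$, so $\langle S^y_i\rangle=\langle S^z_i\rangle=0$. With $E_0$ the ground-state energy and $i,j$ neighbours, put
$$
K=H-E_0,\quad m=\langle S^x_i\rangle,\quad \rho_x=\langle S^x_iS^x_j\rangle,\quad \rho_y=\langle S^y_iS^y_j\rangle,\quad \rho_z=-\langle S^z_iS^z_j\rangle,\quad \rho=\rho_x+\rho_y .
$$

For allowed momenta $k\in(-\pi,\pi]^d$, let $\hat S^\alpha_k=N^{-1/2}\sum_ie^{ik\cdot r_i}S^\alpha_i$ and $\gamma_k=d^{-1}\sum_a\cos k_a$. The dynamical structure factor $\mu^\alpha_k$ is the spectral measure of $K$ in the vector $\hat S^\alpha_k\Phi$; for $\alpha=x$ we take $k\ne0$. We write
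$$
M^\alpha_n(k)=\int\omega^n\,d\mu^\alpha_k(\omega),\qquad \chi^\alpha(k)=2M^\alpha_{-1}(k),\qquad \varepsilon(k)=M^z_1(k)/M^z_0(k).
$$
Thus $M_0^\alpha$ is the static structure factor, $\chi^\alpha$ is the susceptibility, and $\varepsilon(k)$ is the excitation energy of the trial state $\hat S^z_k\Phi$.

The thermodynamic limit means $L\to\infty$, with allowed momenta tending to $k$, followed by $B\downarrow0$. Statements about it hold for every limit point, and $m_{\rm s}$ denotes the limit of $m$. In this limit, and if $m_{\rm s}>0$, the bounds of ref. 7 read
$$
2dJ\sqrt{\Delta\rho(1-\gamma_k^2)}\ \le\ \varepsilon(k)\ \le\ \frac{2dJ\rho}{m_{\rm s}^2}\sqrt{\rho_x(1+\Delta\gamma_k)+\rho_z(\Delta+\gamma_k)}\,\sqrt{1-\gamma_k}. \tag{2}
$$
Spin-wave theory predicts $\omega_k=2dJS\sqrt{(1-\gamma_k)(1+\Delta\gamma_k)}$. Our first result uses
$$
w(k)=\prod_{a=1}^d\Big(1-\frac{|k_a|}{\pi}\Big),\qquad W_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{1-\gamma_k}.
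$$
Watson's integral $W_d$ is finite for $d\ge3$, and $W_3=1.516\ldots$

**Theorem 1.** *Let $S\ge1/2$ and $0\le\Delta\le1$. In the thermodynamic limit the following hold, with no assumption of Néel order.*

*(a) If $d\ge3$, $k\ne0$ and $w(k)>0$, then*
$$
\chi^z(k)\le\frac{W_d}{2dJ\,w(k)},\qquad
\varepsilon(k)\ge 2dJ\sqrt{\frac{\rho\,w(k)(1-\gamma_k)}{W_d}},\qquad \rho\ge\frac{2S^2}{2+\Delta}. \tag{3}
$$

*(b) If $d=2$, there is an absolute constant $c>0$ such that, for $0\neq k\in[-\pi/2,\pi/2]^2$,*
$$
\varepsilon(k)\ge\frac{c\,JS\,|k|}{\sqrt{\log(2+1/|k|)}} .
$$

We need three standard facts. First, evaluating the double commutators gives$^{7,8)}$
$$
2M^z_1=2dJ\rho(1-\gamma_k)+Bm,\qquad
2M^y_1=2dJ[\rho_x(1+\Delta\gamma_k)+\rho_z(\Delta+\gamma_k)]+Bm. \tag{4}
$$
Second, $m=2\,\mathrm{Im}\langle\hat S^y_k\Phi,\hat S^z_k\Phi\rangle$ by the commutation relations and inversion symmetry. The Schwarz inequality then gives$^{8,11)}$
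$$
(M^\alpha_0)^2\le M^\alpha_1M^\alpha_{-1},\qquad m^2\le4M^y_0M^z_0,\qquad m^2\le4M^y_1M^z_{-1}. \tag{5}
$$
Third, the in-plane components obey the infrared bound,$^{1,2)}$ whose proof is unaffected by the field term in (1):
$$
\chi^x(k),\ \chi^y(k)\le\frac1{2dJ(1-\gamma_k)}\quad(k\ne0),\qquad\quad \chi^y(0)=\frac mB\le \frac SB . \tag{6}
$$
The value at $k=0$ follows from (4) and $[H,\hat S^z_0]=iB\hat S^y_0$.

The idea is to transfer (6) to the $z$ component. We first compare $S^z$ with $S^y$ at a single site, and then show that small momenta have the smallest $z$ susceptibility.

The first lemma is an imaginary-time version of an inequality of Fröhlich and Ueltschi,$^{12)}$ and uses the same positivity idea.

**Lemma 1.** *For all sites $i,j$ and all $t\ge0$,*
$$
|\langle S^z_ie^{-tK}S^z_j\rangle|\le\langle S^y_ie^{-tK}S^y_j\rangle . \tag{7}
$$

*Proof.* Use the basis in which every $S^x_i$ is diagonal and the ladder operators $L^\pm_i=S^y_i\pm iS^z_i$ have nonnegative entries. Then
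$$
S^y_iS^y_j-\Delta S^z_iS^z_j=\tfrac{1+\Delta}4(L^+_iL^+_j+L^-_iL^-_j)+\tfrac{1-\Delta}4(L^+_iL^-_j+L^-_iL^+_j).
$$
The off-diagonal entries of $H$ are therefore nonpositive. Hence $e^{-tK}$ has nonnegative entries, and so does $\Phi$ after a choice of phase. The entries of $S^y_i$ are the absolute values of those of $S^z_i$. Expanding both sides of (7) in this basis proves the claim. ∎

For $\nu\ge0$, define the susceptibility at imaginary frequency by
$$
\chi^z(k,\nu)=\int\frac{2\omega}{\omega^2+\nu^2}\,d\mu^z_k(\omega).
$$
Then $\chi^z(k,0)=\chi^z(k)$ and $M^z_0(k)=\pi^{-1}\int_0^\infty\chi^z(k,\nu)\,d\nu$.

For classical ferromagnets, monotonicity in momentum follows from the spectral representation; see §5.3 of ref. 13. We need a quantum version on a finite torus. Its direction is reversed, because $S^z$ changes sign under the reflection.

**Lemma 2.** *For each $\nu\ge0$, the function $\chi^z(k,\nu)$ on the allowed momenta is even in each $k_a$ and nondecreasing in each $|k_a|$.*

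*Proof.* Evenness follows from lattice symmetry. Take $a=1$ and write sites as $(x,r_\perp)$. Identify the half $1\le x\le L/2$ with the other half through $x\mapsto1-x$.

In the basis of Lemma 1, $S^x$ and $S^y$ are real and $S^z$ is imaginary. With a bar denoting complex conjugation,
$$
H=h\otimes1+1\otimes\bar h-\sum_cC_c\otimes\bar C_c .
$$
Here $h$ is the Hamiltonian of one half, and the $C_c$ are $\sqrt J S^x_i$, $\sqrt JS^y_i$ and $\sqrt{J\Delta}\,S^z_i$ on its two boundary planes.

Let $A$ act on this half, and let $\nu\in(2\pi/\beta)\mathbb Z$. The time-ordered thermal correlation satisfies
$$
\int_0^\beta\!\!\int_0^\beta e^{i\nu(t-t')}\big\langle \mathrm T\,(A\otimes1)(t)\,(1\otimes\bar A)(t')\big\rangle_\beta\,dt\,dt'\ \ge0. \tag{8}
$$
To see this, make a Dyson expansion in the terms $C_c\otimes\bar C_c$. For fixed labels and times of these terms, the trace factorizes as $f(t)\overline{f(t')}$, where $f$ is a trace over one half. The double integral is then $|\int_0^\beta e^{i\nu t}f(t)\,dt|^2$.

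Fix $k_\perp$, and define $g$ by $\chi^z((\kappa,k_\perp),\nu)=\sum_{n=0}^{L-1}g(n)\cos\kappa n$ with $g(n)=g(L-n)$. In (8) choose
$$
A=\sum_{x=1}^{L/2}\sum_{r_\perp}q_x\,e^{ik_\perp\cdot r_\perp}S^z_{(x,r_\perp)} .
$$
Divide by $\beta$ and let $\beta\to\infty$, with the frequency tending to the given $\nu$. The ground state is unique, $\langle S^z_i\rangle=0$ and $\overline{S^z}=-S^z$. We therefore obtain, for all complex $q_x$,
$$
\sum_{x,x'=1}^{L/2}q_x\bar q_{x'}\,g(x+x'-1)\le0. \tag{9}
$$

Now take allowed values $0\le\kappa<\kappa'\le\pi$. Summing the geometric series with $e^{i\kappa L}=e^{i\kappa'L}=1$ gives
$$
P(\lambda):=\sum_{n=1}^{L-1}(\cos\kappa n-\cos\kappa'n)\lambda^{n-1}
=\frac{(\cos\kappa-\cos\kappa')(1-\lambda^2)(1-\lambda^L)}{(1-2\lambda\cos\kappa+\lambda^2)(1-2\lambda\cos\kappa'+\lambda^2)} .
$$
Since $L$ is even, the polynomial $P$ is nonnegative on the real line. Its degree is at most $L-2$, so $P(\lambda)=|\sum_{x=1}^{L/2}q_x\lambda^{x-1}|^2$ for suitable $q_x$. For these $q_x$, the left side of (9) equals $\chi^z((\kappa,k_\perp),\nu)-\chi^z((\kappa',k_\perp),\nu)$. ∎

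*Proof of Theorem 1.* For $\alpha=y,z$, the average $\mu^\alpha=N^{-1}\sum_k\mu^\alpha_k$ is the spectral measure of $S^\alpha_i\Phi$. At least $Nw(k)$ allowed momenta $k'$ satisfy $|k'_a|\ge|k_a|$ for all $a$. Lemma 2 therefore gives
$$
w(k)\,\chi^z(k,\nu)\le\int\frac{2\omega}{\omega^2+\nu^2}\,d\mu^z(\omega). \tag{10}
$$
Multiplying (7) with $i=j$ by $e^{-\nu t}$ and integrating over $t$ gives
$$
\int\frac{d\mu^z(\omega)}{\omega+\nu}\le\int\frac{d\mu^y(\omega)}{\omega+\nu}. \tag{11}
$$

(a) Put $\nu=0$ in (10) and (11), and use (6):
$$
w(k)\chi^z(k)\le\frac1N\sum_{k'}\chi^y(k')\le\frac1{2dJN}\sum_{k'\ne0}\frac1{1-\gamma_{k'}}+\frac S{NB}.
$$
The right side tends to $W_d/2dJ$ as $L\to\infty$. This is the first bound in (3). The second follows from (4) and from $\varepsilon^2\ge M^z_1/M^z_{-1}$, which is a consequence of (5).

For the third bound, comparison with the fully polarized state gives $\rho+\Delta\rho_z\ge S^2$. Lemma 1 gives $|\rho_z|\le\rho_y$. The same argument in the $S^z$ basis gives $\rho_y\le\rho_x$. Hence $\rho_z\le\rho/2$ and $\rho\ge2S^2/(2+\Delta)$. This last bound holds in every dimension.

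(b) Here $C$ denotes absolute constants. We may assume $JS/N\le B\le JS|k|^2$. For $p\ne0$, eqs. (4)–(6) give $M^y_{-1}(p)\le C/(J|p|^2)$ and $M^y_0(p)\le CS/|p|$. At most $8n$ momenta have $\max_a|p_a|=2\pi n/L$, so
$$
\int\frac{d\mu^y}{\omega+\nu}\le\frac S{2NB}+\frac1N\sum_{p\ne0}\min\Big\{\frac C{J|p|^2},\frac{CS}{\nu|p|}\Big\}\le\frac CJ\log\Big(2+\frac{JS}\nu\Big).
$$
We have $2\omega/(\omega^2+\nu^2)\le4/(\omega+\nu)$ and $w(k)\ge1/4$. By (10) and (11), the same logarithmic bound holds for $\chi^z(k,\nu)$. In addition,
$$
\chi^z(k,\nu)\le 2M^z_1/\nu^2\le CJS^2|k|^2/\nu^2 .
$$
Let $\ell=\log(2+1/|k|)$. Integrate the first bound over $\nu<JS|k|/\sqrt\ell$ and the second over the remaining $\nu$. This gives $M^z_0(k)\le CS|k|\sqrt\ell$. Since $M^z_1\ge2J\rho(1-\gamma_k)\ge JS^2|k|^2/C$, part (b) follows. ∎

On the cubic lattice, (3) improves the lower bound in (2) at small $k$ for all $\Delta<0.329$. At $\Delta=0$, where that bound vanishes, we obtain
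$$
\liminf_{k\to0}\frac{\varepsilon(k)}{\omega_k}\ge W_d^{-1/2}
$$
for every spin. This constant is $0.812\ldots$ for $d=3$ and tends to $1$ as $d\to\infty$.

Suppose next that $d\ge3$ and $m_{\rm s}>0$. Combining (3) with (4)–(6) gives, for $0\neq k\in[-\pi/2,\pi/2]^d$,
$$
M^z_0(k)\asymp|k|,\qquad M^y_0(k)\asymp|k|^{-1},\qquad \varepsilon(k)\asymp J|k|. \tag{12}
$$
The constants depend only on $d$, $S$ and $m_{\rm s}$. Markov's inequality, applied to $\omega$ and to $1/\omega$, also locates the spectral weight. For $0<a<1$, all but a fraction $O(a)$ of $\mu^z_k$ lies in the window $aJ|k|\le\omega\le J|k|/a$.

For $S=1/2$ and $\Delta=0$, the Hamiltonian (1) describes half-filled hard-core bosons, and $m_{\rm s}>0$ is known.$^{2,3)}$ On the cubic lattice, the long-wavelength compressibility $\limsup_{k\to0}\chi^z(k)$ is thus less than $0.253/J$. The density structure factor is of order $|k|$. The momentum distribution $M^x_0+M^y_0$ is of order $1/|k|$, from below as well as from above.

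We turn to large spin. There the two sides of (2) do not meet for any $\Delta<1$, but the lemmas determine the limit exactly.

**Theorem 2.** *Fix $d\ge2$, $\Delta\in[0,1]$ and $\delta>0$.*

*(a) In the thermodynamic limit, $m_{\rm s}=S-O(1)$, $\rho_x=S^2-O(S)$ and $\rho_y,\rho_z=O(S)$.*

*(b) Take any sequence of parameters $(S,L,B,k)$ with $k\ne0$ and*
$$
S\to\infty,\qquad \frac{NB}{JS}\to\infty,\qquad\frac B{JS|k|^2}\to0,\qquad \max_a|k_a|\le\pi-\delta. \tag{13}
$$
*If $d=2$, assume also $|k|\ge\delta$. Then $\varepsilon(k)/\omega_k\to1$.*

*(c) If $d\ge3$, then along the same sequences $2dJ(1+\Delta\gamma_k)\chi^z(k)\to1$. Moreover, the distribution of $\omega/\omega_k$ under $\mu^z_k/M^z_0(k)$ converges to the point mass at $1$.*

The proof is in the Appendix. The conditions (13) cover the thermodynamic limit followed by $S\to\infty$, and they make the convergence uniform in $k$. Part (a) is the statement that ref. 7 expected but did not prove. Parts (b) and (c) show that the upper bound in (2) is asymptotically exact throughout $0\le\Delta\le1$.

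These results concern the mean energy and the bulk of the spectral weight. They do not exclude excitations of very small weight below the spin-wave line, so a linear lower bound on the bottom of the spectrum remains open. At fixed $S$ we do not improve the upper bounds of refs. 7 and 8. We expect that the logarithm in Theorem 1(b) can be removed, but we have not proved this.

## Appendix. The large-spin limit of the XXZ antiferromagnet

Here $C$ depends only on $d$. We may assume $JS/N\le B\le JS$.

**Step 1: the order parameter.** The double commutators give $M^x_1,M^y_1\le CJS^2$. The average of $(1-\gamma_k)^{-1/2}$ over $k\ne0$ is bounded for $d\ge2$. Hence (5), (6) and Lemma 1 give
$$
\langle(S^z_i)^2\rangle\le\langle(S^y_i)^2\rangle\le CS,\qquad \frac1N\sum_{k\ne0}M^x_0(k)\le CS. \tag{A1}
$$
Let $X=(NS)^{-1}\sum_iS^x_i$. From (A1) and $\mathbf S_i^2=S(S+1)$ we obtain $\langle X^2\rangle\ge1-C/S$.

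It remains to fix the sign of $X$. Put $Y=\max(-X,0)$. A rotation by $\pi$ about the $z$ axis carries $K$ to $K+2BNSX$, so this operator is nonnegative. Test it on $Y\Phi$, using the basis of Lemma 1:
$$
2BNS\langle Y^3\rangle\le\langle Y\Phi,KY\Phi\rangle=\frac12\sum_{a\ne b}|H_{ab}|\Phi_a\Phi_b(Y_a-Y_b)^2\le\frac{4dJ}N .
$$
The last step uses $|Y_a-Y_b|\le2/NS$ whenever $H_{ab}\neq0$, and $\sum_{a\ne b}|H_{ab}|\Phi_a\Phi_b=dNJ(\rho_y+\Delta\rho_z)\le2dNJS^2$. Since $X\ge X^2-2Y$,
$$
\frac mS\ge1-\frac CS-2\Big(\frac{2dJ}{BSN^2}\Big)^{1/3}.
$$
Furthermore $(S-S^x_i)(S-S^x_j)\ge0$ gives $\rho_x\ge2Sm-S^2$, and (A1) gives $|\rho_z|\le\rho_y\le CS$. This proves (a).

From now on, limits are taken along a sequence satisfying (13). Then $L\to\infty$, $B/JS\to0$, $m/S\to1$ and $\rho/S^2\to1$. By (4) there are numbers $\eta\to0$, $\eta>0$, such that at all momenta
$$
M^y_1(k)\le dJS^2(1+\Delta\gamma_k+\eta). \tag{A2}
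$$

**Step 2: odd moments.** For $\alpha=y,z$, let $\sigma^\alpha$ be the image of the measure $\omega\,d\mu^\alpha(\omega)/dJS^2$ under $\omega\mapsto u=(\omega/2dJS)^2$. Put
$$
b^y_k=1+\Delta\gamma_k,\qquad b^z_k=1-\gamma_k,\qquad \sigma^\alpha_\infty=\int\frac{d^dk}{(2\pi)^d}\,b^\alpha_k\,\delta_{b^y_kb^z_k}.
$$
We claim that $\sigma^\alpha\to\sigma^\alpha_\infty$ weakly. The $n$th moment of $\sigma^\alpha$ is a multiple of
$$
2\langle S^\alpha_iK^{2n+1}S^\alpha_i\rangle=\langle[S^\alpha_i,\mathrm{ad}_H^{\,2n+1}S^\alpha_i]\rangle .
$$
Expand the commutators by the Leibniz rule, and write $s_j=\mathbf S_j/S$. Apart from terms of order $B/JS$, the moment is the expectation of an ordered polynomial in finitely many $s_j^\alpha$. This polynomial is independent of $S$, and of $L$ when $L$ is large. With the ordering ignored, it is the corresponding iterated Poisson bracket of classical spins.

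By Step 1, the vectors $(s^x_j-1)\Phi$, $s^y_j\Phi$ and $s^z_j\Phi$ tend to zero in norm. Removing factors one at a time from the right, we see that each monomial tends to its value at $s_j=(1,0,0)$.

This configuration is an equilibrium of the classical dynamics, so the value of the bracket depends only on the linearized equations of motion. These are generated by
$$
dJ\sum_k\big(b^z_k|\hat S^y_k|^2+b^y_k|\hat S^z_k|^2\big),\qquad \{S^y_j,S^z_j\}=S .
$$
Their frequencies are $\omega_k$, and the $n$th moment tends to $(2\pi)^{-d}\int b^\alpha_k(b^y_kb^z_k)^n\,d^dk$. Since $\sigma^\alpha_\infty$ has compact support, convergence of moments proves the claim.

**Step 3: no weight escapes to zero frequency.** Let $p=1/2$ if $d=2$, and $p=1$ if $d\ge3$. Define
$$
F^\alpha(k)=\begin{cases}2M^\alpha_0(k)/S&(p=1/2),\\ 2dJ\chi^\alpha(k)&(p=1),\end{cases}
\qquad f^\alpha(k)=\frac{b^\alpha_k}{(b^y_kb^z_k)^{p}} .
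$$
Then $N^{-1}\sum_kF^\alpha(k)=\int u^{-p}d\sigma^\alpha$. The functions $f^\alpha$ are integrable, with mean $\int u^{-p}d\sigma^\alpha_\infty$.

Let $f^\alpha_\eta$ be $f^\alpha$ with $b^y_k$ replaced by $b^y_k+\eta$. Equations (5), (6) and (A2) give, for $k\ne0$,
$$
F^y(k)\le f^y_\eta(k),\qquad F^z(k)\ge(m/S)^2f^z_\eta(k). \tag{A3}
$$
They also give $F^y(0)/N\to0$, because $NB/JS\to\infty$. Thus $\limsup\int u^{-p}d\sigma^y\le\int u^{-p}d\sigma^y_\infty$.

For $t>0$ put $T^\alpha(t)=\int e^{-t\sqrt u}\,u^{-p}d\sigma^\alpha$, and define $T^\alpha_\infty$ in the same way. Apply Fatou's lemma for weak convergence to the nonnegative function $(1-e^{-t\sqrt u})u^{-p}$. Together with the preceding bound, it gives $\limsup T^y(t)\le T^y_\infty(t)$.

Lemma 1 gives $T^z(t)\le T^y(t)$: directly if $p=1/2$, and after integration over time if $p=1$. Therefore
$$
\int u^{-p}d\sigma^z\le\int\min(u^{-p},t^{2p})\,d\sigma^z+e\,T^y(t).
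$$
Pass to the limit along the sequence, and then let $t\to\infty$. Since $T^y_\infty(t)\to0$,
$$
\limsup\frac1N\sum_kF^z(k)\le\int\frac{d^dk}{(2\pi)^d}\,f^z(k). \tag{A4}
$$

**Step 4: from the average to each momentum.** By (A3), the difference $F^z-(m/S)^2f^z_\eta$ is nonnegative for $k\neq0$. By (A4) and Fatou's lemma, its average over these momenta tends to zero.

Let $k\ne0$ satisfy $\max_a|k_a|\le\pi-\delta$, and fix $0<\delta'<\delta/2$. By Lemma 2, $F^z(k)$ is at most the average of $F^z$ over the set
$$
Q=\{k':\ |k_a|\le|k'_a|\le|k_a|+\delta'\ \text{ for all } a\}.
$$
The fraction of momenta lying in $Q$ is bounded below by a positive number depending only on $\delta'$ and $d$. Hence $F^z(k)\le\max_Qf^z+o(1)$, uniformly in $k$.

The function $f^z$ is uniformly continuous on $\max_a|k_a|\le\pi-\delta/2$. Letting $\delta'\to0$ and using (A3), we conclude that $F^z(k)-f^z(k)\to0$ uniformly. On the momenta allowed in Theorem 2(b), $f^z$ is bounded below, so $F^z(k)/f^z(k)\to1$.

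**Step 5: conclusion.** By (4) and (13), $M^z_1=(1+o(1))\,dJS^2\,b^z_k$.

If $d=2$, Step 4 gives $M^z_0=(1+o(1))\frac S2\sqrt{b^z_k/b^y_k}$. Dividing proves (b) in this case.

If $d\ge3$, Step 4 gives $M^z_{-1}=(1+o(1))/(4dJb^y_k)$, which is the first claim of (c). Equations (5), (6) and (A2) then give
$$
(1-o(1))\frac S2\sqrt{\frac{b^z_k}{b^y_k}}\le\frac{m^2}{4\sqrt{M^y_1M^y_{-1}}}\le M^z_0\le\sqrt{M^z_1M^z_{-1}}=(1+o(1))\frac S2\sqrt{\frac{b^z_k}{b^y_k}} .
$$
Thus $M^z_1/(\omega_kM^z_0)\to1$, which is (b), and also $\omega_kM^z_{-1}/M^z_0\to1$. It follows that
$$
\frac1{M^z_0}\int\Big(\frac\omega{\omega_k}+\frac{\omega_k}\omega-2\Big)d\mu^z_k(\omega)\to0 .
$$
The integrand is nonnegative, and it is bounded away from zero outside any neighbourhood of $\omega/\omega_k=1$. This proves the second claim of (c). ∎
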